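\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}
\title[The local converse problem for self-dual supercuspidals]{The local converse problem for self-dual supercuspidal representations of $\GL(2N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field whose residue field has cardinality $q$ and characteristic $p$, and let $N$ be odd with $3\le N<p$. Adrian and Stevens conjectured that a self-dual supercuspidal representation of $\GL_{2N}(F)$ is determined, among those of its parity, by the $\gamma$-factors of its twists by $\GL_m(F)$ with $m\le N-1$. We show that this is false for every such $F$ and $N$, and we find all the counterexamples. If the depth of the representation has denominator $N$, then exactly $(q+1)/2$ self-dual supercuspidal representations share these $\gamma$-factors. In all other cases the $\gamma$-factors determine the representation among all supercuspidal representations, and the bound $N-1$ is optimal. We deduce the corresponding classification for generic supercuspidal representations of $\mathrm{Sp}_{2N}$ and $\mathrm{SO}_{2N+1}$. The proof uses the stability of abelian $\gamma$-factors, together with two reciprocity formulas that remain valid outside the stable range.
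\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field whose residue field has $q$ elements and odd characteristic $p$, and fix a non-trivial additive character $\psi$ of $F$. Two irreducible generic representations $\pi,\pi'$ of $\GL_n(F)$ are called \emph{$\gamma$-equivalent to level $m$} if
\[
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)
\]
for every irreducible supercuspidal representation $\tau$ of $\GL_j(F)$ with $1\le j\le m$. The local converse theorem, conjectured by Jacquet and proved by Chai \cite{Cha19} and by Jacquet and Liu \cite{JL18}, says that $\gamma$-equivalence to level $\lfloor n/2\rfloor$ implies $\pi\simeq\pi'$.

For $p>n$ this bound is sharp, even for supercuspidal representations. This was shown by Adrian, Liu, Stevens and Tam \cite{ALST18} for prime $n$ and by Adrian \cite{Adr23} in general. The twists needed for particular families have been studied by Luo and Stevens \cite{LS26} and by Adrian, Horzepa and Luo \cite{AHL26}. The family that matters for classical groups consists of the self-dual representations. A self-dual supercuspidal representation has a \emph{parity}, since its Langlands parameter is either orthogonal or symplectic. Adrian and Stevens proposed the following improvement for this family.

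\begin{conj}[\cite{AS25}]
Suppose that $N$ is odd and $p>N$. If two self-dual supercuspidal representations of $\GL_{2N}(F)$ have the same parity and are $\gamma$-equivalent to level $N-1$, then they are isomorphic.
\end{conj}

They showed that the conjecture would lower the bound $N$ to $N-1$ in the converse theorem for generic supercuspidal representations of $\mathrm{Sp}_{2N}(F)$ and $\mathrm{SO}_{2N+1}(F)$, and they proved this improvement unconditionally for split $\mathrm{SO}_{2N}(F)$. They also constructed non-isomorphic self-dual pairs that are $\gamma$-equivalent to level $2\lfloor N/2\rfloor-2$. They left open whether $N$ has to be odd, and whether $N-1$ could be lowered further.

In this paper we disprove the conjecture and determine exactly how it fails. The first result gives counterexamples for both odd and even $N$.

\begin{thm}\label{thm:examples}
Let $2\le N<p$ and fix a parity. There are $(q+1)/2$ pairwise non-isomorphic self-dual supercuspidal representations of $\GL_{2N}(F)$ of that parity which are $\gamma$-equivalent to level $N-1$.
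\end{thm}

The main result says that, for odd $N$, the failure can be read off from the depth. We normalize depths so that those of the characters of $F^\times$ are integers, and we write rational numbers in lowest terms.

\begin{thm}\label{thm:main}
Let $N$ be odd with $3\le N<p$, and let $\pi$ be a self-dual supercuspidal representation of $\GL_{2N}(F)$.
\begin{enumerate}[\rm(a)]
\item Suppose that the denominator of the depth of $\pi$ is not $N$. Then every supercuspidal representation of $\GL_{2N}(F)$, self-dual or not, which is $\gamma$-equivalent to $\pi$ to level $N-1$ is isomorphic to $\pi$.
\item Suppose that the denominator of the depth of $\pi$ is $N$. Then exactly $(q+1)/2$ self-dual supercuspidal representations are $\gamma$-equivalent to $\pi$ to level $N-1$. They all have the same parity.
\item Part {\rm(a)} becomes false if $N-1$ is replaced by $N-2$, even for self-dual representations of a prescribed parity.
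\end{enumerate}
\end{thm}

The class in (b) is described explicitly in Section \ref{sec:proof}. For classical groups we obtain the following.

\begin{cor}\label{cor:classical}
Suppose that $F$ has characteristic zero and that $N$ is odd with $3\le N<p$. Let $G$ be $\mathrm{Sp}_{2N}$ or split $\mathrm{SO}_{2N+1}$, with a fixed Whittaker datum, and let $\pi$ be a generic supercuspidal representation of $G(F)$. The number of generic supercuspidal representations which are $\gamma$-equivalent to $\pi$ to level $N-1$ is $(q+1)/2$ if the depth of the parameter of $\pi$ has denominator $N$, and is $1$ otherwise. The first case occurs, so twists by $\GL_N(F)$ cannot be omitted.
\end{cor}

We work with Langlands parameters, which have the form $\Ind_{E/F}\theta$ for a character $\theta$ of a tamely ramified extension $E/F$ of degree $2N$. The wild part of $\theta$ is described by an element $\beta\in E$, and a twisting representation of dimension $m$ is described by a polynomial $P\in F[X]$ of degree $m$. If $\eta$ is a character of $E^\times$ of small depth, Deligne's stability formula \cite{Del73} shows that replacing $\theta$ by $\theta\eta$ multiplies the twisted $\gamma$-factor by $\eta(P(\beta))^{-1}$. This mechanism underlies the examples of \cite{ALST18,Adr23,AS25}. We obtain Theorem \ref{thm:examples} by applying it to an extension of residue degree two. In depth $1/N$ with $N$ odd, the resulting representations are self-dual members of the middle supercuspidal family of Luo and Stevens \cite{LS26}.

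Most of the work is in proving that there are no other counterexamples. Conductors and tame twists first show that two $\gamma$-equivalent parameters are induced from characters $\theta$ and $\theta\eta$ of the same field. The depth of $\eta$ may be close to that of $\theta$, and then the stability formula does not apply. We use instead a product of several twisted $\gamma$-factors, indexed by the zeros and poles of a rational function $\Phi$ that is close to $1$ on a disc around $\beta$. In this product the errors cancel, and we recover the relation $\eta(\Phi(\beta))=1$. There are two forms of this cancellation. Proposition \ref{prop:recI} uses a Taylor expansion, and Proposition \ref{prop:recII} uses the residue theorem. Between them they show that $\eta$ is tame.

It remains to find the subgroup of $E^\times$ generated by the values $P(\beta)$ modulo principal units. This is elementary apart from one use of Weil's bound. In depth zero we use Kloosterman sheaves, following the method of Nien, Zhang and Yun \cite{NZ21} for twisted Gauss sums. The hypothesis $p>N$ of the conjecture is used throughout, and we make no claim for smaller $p$.

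Section 2 fixes notation and recalls abelian $\gamma$-factors and admissible pairs. Section 3 starts with the structure of self-dual pairs and with the examples. We then reduce the comparison of two parameters to the study of a character $\eta$, treat its wild and tame parts in turn, and prove the results stated above.

\section{Notations and preliminaries}
\subsection{Notations}
\begin{itemize}
\item Let $v$ be the valuation on a separable closure $\overline F$ with $v(F^\times)=\mathbb Z$, and let $\varpi$ be a uniformizer of $F$. We write $x\sim y$ if $x$ and $y$ are non-zero and $v(x/y-1)>0$.
\item All finite extensions $M/F$ that occur are tamely ramified. We write $k_M$ for the residue field and $W_M$ for the Weil group. We put
\[
\fp_M^a=\{x\in M:v(x)\ge a\},\qquad \fp_M^{a+}=\{x\in M:v(x)>a\},\qquad \gr^aM=\fp_M^a/\fp_M^{a+},
\]
and $U_M^{a+}=1+\fp_M^{a+}$ for $a\ge0$.
\item We take $\psi$ trivial on $\fp_F^{0+}$ and non-trivial on $\fp_F^0$. The character $\psi_M=\psi\circ\Tr_{M/F}$ then has the same property.
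\item Characters need not be unitary. The depth $d(\chi)$ of a character $\chi$ of $M^\times$ is the least $a\ge 0$ such that $\chi$ is trivial on $U_M^{a+}$. We call $\chi$ \emph{tame} if $d(\chi)=0$.
\item The composite of a character with a norm map is denoted by the same letter. It has the same depth. Characters of different fields are multiplied after composing with norms from a common extension.
\item If $\chi$ is a character of $A^\times$, where $A=\prod A_j$ is a product of finite extensions of $F$, we put $\gamma(\chi)=\prod_j\gamma(s,\chi|_{A_j^\times},\psi_{A_j})$ and $\psi_A=\prod_j\psi_{A_j}$.
\end{itemize}

\subsection{Characters and their $\gamma$-factors}
Put $\Log(1+x)=\sum_{j=1}^{p-1}(-1)^{j-1}x^j/j$. This polynomial satisfies the functional equation of the logarithm up to terms of degree at least $p$ with $p$-integral coefficients. For $\rho>0$ it therefore induces an isomorphism
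\[
U_M^{(\rho/p)+}/U_M^{\rho+}\simeq\fp_M^{(\rho/p)+}/\fp_M^{\rho+},
\]
which carries norms to traces. We say that $c\in\fp_M^{-\rho}$ \emph{represents $\chi$ at level $\rho$} if
\[
\chi(y)=\psi_M(c\Log y)\qquad\text{for all }y\in U_M^{(\rho/p)+}.
\]
Such a $c$ exists if and only if $d(\chi)\le\rho$, and then $d(\chi)=\rho$ if and only if $v(c)=-\rho$. The relation is additive in $(\chi,c)$. It is preserved by raising the level and by passing to an extension of $M$.

We say simply that $c$ \emph{represents} $\chi$ if $d(\chi)>0$ and $c$ represents $\chi$ at level $d(\chi)$, or if $\chi$ is tame and $v(c)\ge0$. Every character is represented by some element, and every element represents some character. We shall often use the following consequence of additivity:
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{if $c_1,c_2$ represent $\chi_1,\chi_2$, with $d(\chi_1)>0$ and $c_1\not\sim c_2$, then $\chi_1\chi_2^{-1}$ has depth $\max(d(\chi_1),d(\chi_2))$ and is represented by $c_1-c_2$.}
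\end{equation}

Part (ii) of the next lemma is a form of Deligne's stability formula \cite[Lemme 4.16]{Del73}.

\begin{lem}\label{lem:gamma}
Let $\chi,\eta$ be characters of $M^\times$, represented by $c$ and $b$, with $d(\eta)<d(\chi)$.
\begin{enumerate}[\rm(i)]
\item We have $\gamma(\chi\eta)/\gamma(\chi)=\eta(c+b)^{-1}\,\chi(1+b/c)^{-1}\,\psi_M(b)$.
\item If $d(\eta)\le d(\chi)/2$, this ratio equals $\eta(c)^{-1}\psi_M(-b^2/2c)$. If $d(\eta)<d(\chi)/2$, it equals $\eta(c)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=d(\chi)$. Then $\gamma(\chi)$ is the integral of $\chi(y)^{-1}|y|_M^{-s}\psi_M(y)$ over $v(y)=-\rho$. Averaging over $U_M^{(\rho/2)+}$ shows that only $y\in c(1+\fp_M^{\rho/2})$ contributes. Hence
\begin{equation}\label{eq:gauss}
\gamma(\chi)=\chi(c)^{-1}\psi_M(c)\,|c|_M^{1-s}\int_{\fp_M^{\rho/2}}\psi_M(cx^2/2)\,dx.
\end{equation}
The last two factors depend only on the class of $c$ for $\sim$. Since $c+b\sim c$ represents $\chi\eta$, we get (i). If $d(\eta)\le\rho/2$, then $\eta(1+b/c)=\psi_M(b^2/c)$ and $\chi(1+b/c)=\psi_M(b-b^2/2c)$. This gives (ii).
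\end{proof}

\subsection{Admissible pairs}\label{sec:pairs}
The local Langlands correspondence \cite{HT01,Hen00,LRS93} identifies supercuspidal representations of $\GL_n(F)$ with irreducible $n$-dimensional representations of $W_F$. It preserves duality, depth and $\gamma$-factors of pairs, so we work on the Galois side.

We recall some results of Howe \cite{How77} and Moy \cite[\S2.2]{Moy86}. If $p\nmid n$, every irreducible $n$-dimensional representation of $W_F$ has the form $\phi=\Ind_{E/F}\theta$ for an admissible pair $(E,\theta)$, unique up to conjugacy. Admissibility means that $\theta$ does not factor through the norm to a proper subfield containing $F$, and that $E/L$ is unramified whenever $\theta|_{U_E^{0+}}$ factors through $\Nm_{E/L}$. There is a \emph{Howe factorization}
\[
\theta=\xi_0\,\xi_1\cdots\xi_t\,\theta_0,\qquad F=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_t\subseteq E.
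\]
Here $\theta_0$ is a tame character of $E^\times$, the extension $E/L_t$ is unramified, and $\xi_i$ is a character of $L_i^\times$. The depths $r_i=d(\xi_i)$ satisfy $r_1>\cdots>r_t>0$, and $\xi_0$ is either trivial or has larger depth than all the other factors. For $i\ge1$, the character $\xi_i$ is represented by an element $\beta_i\in L_i$ which is \emph{generic}:
\[
g\beta_i\not\sim\beta_i\qquad\text{for all }g\in W_{L_{i-1}}\setminus W_{L_i}.
\]
Conversely, such data with $L_t=E$ define an admissible pair.

Genericity has the following equivalent form. The order $e$ of $r_i$ modulo $v(L_{i-1}^\times)$ is the ramification index of $L_i/L_{i-1}$, and for $a\in L_{i-1}$ with $v(a)=er_i$ the residue of $a\beta_i^e$ generates the residue field extension. In particular, for every $\delta$,
\begin{equation}\label{eq:span}
\parbox{0.85\textwidth}{$\gr^\delta L_i$ is generated by the elements $c\beta_i^j$ of valuation $\delta$, where $c\in L_{i-1}$ and $j$ runs through any given set of $[L_i:L_{i-1}]$ consecutive integers.}
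\end{equation}

Assume from now on that $p>N$. Irreducible representations of dimension less than $N$ are induced from characters. By inductivity, $\phi$ and $\phi'$ are therefore $\gamma$-equivalent to level $m<N$ if and only if
\[
\gamma(s,\phi|_{W_M}\otimes\omega^{-1},\psi_M)=\gamma(s,\phi'|_{W_M}\otimes\omega^{-1},\psi_M)
\]
for all $M/F$ of degree at most $m$ and all characters $\omega$ of $M^\times$. For $\phi=\Ind_{E/F}\theta$ the left side is $\gamma(\theta\omega^{-1})$, computed on the algebra $E\otimes_FM$, times a constant which does not depend on $s$, $\theta$ or $\omega$.

If $[M:F]<[E:F]$, then $\theta\omega^{-1}$ is ramified on every factor $A_j$ of $E\otimes_FM$. Otherwise $\phi|_{W_M}$ would contain a character, which is impossible by Frobenius reciprocity. Let $d_j$ be the depth on $A_j$. By \eqref{eq:gauss} and the formula for a tame Gauss sum,
\begin{equation}\label{eq:conductor}
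\gamma(\theta\omega^{-1})=\text{constant}\cdot q^{-s\sum_j[A_j:F]d_j}.
\end{equation}

\section{Twisted $\gamma$-factors of self-dual representations}

\subsection{Some structural results}\label{sec:structure}
Let $\phi=\Ind_{E/F}\theta$ be irreducible of dimension $2N$. It is self-dual if and only if $\theta\circ\sigma=\theta^{-1}$ for some $F$-automorphism $\sigma$ of $E$.

Suppose that $E/E_0$ is a quadratic subextension and that $\theta$ is trivial on $\Nm_{E/E_0}(E^\times)$. Then $\Ind_{E/E_0}\theta$ is self-dual. Its determinant is $\theta|_{E_0^\times}$ times the quadratic character of $E/E_0$. It follows that $\phi$ is orthogonal if $\theta|_{E_0^\times}$ is trivial, and symplectic otherwise.

\begin{lem}\label{lem:even}
If $\phi$ is self-dual and $d(\theta)>0$, then $\xi_0=1$, $t\ge1$, and $[L_1:F]$ is even.
\end{lem}

\begin{proof}
If $c$ represents $\theta$, then $\sigma c\sim-c$. Since $p$ is odd, no $a\in F$ satisfies $c\sim a$. So $\xi_0=1$, $t\ge1$ and $c\sim\beta_1$. The $[L_1:F]$ conjugates of $\beta_1$ lie in distinct classes for $\sim$, and negation permutes these classes without fixed points.
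\end{proof}

In what follows $\xi_0=1$. We put $\xi_{\le i}=\xi_1\cdots\xi_i$, $\beta_{\le i}=\beta_1+\cdots+\beta_i$ and $\beta=\beta_{\le t}$.

\begin{lem}\label{lem:cancel}
Let $g\in W_F$ and $0\le i\le t$.
\begin{enumerate}[\rm(i)]
\item If $g\notin W_{L_i}$, then ${}^g\xi_{\le i}\,\xi_{\le i}^{-1}$ has depth at least $r_i$ and is represented by $g\beta_{\le i}-\beta_{\le i}$. In particular $L_i=F(\beta_{\le i})$.
\item If $i<t$, then ${}^g\theta\,\xi_{\le i}^{-1}$ is represented by $g\beta-\beta_{\le i}$. Its depth is $r_{i+1}$ if $g\in W_{L_i}$, and is at least $r_i$ otherwise.
\item If $i\ge1$ and $\alpha\in\overline F$ satisfies $v(\alpha-\beta_{\le i})>-r_i$, then $L_i\subset F(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $l\le i$ be minimal with $g\notin W_{L_l}$. The factors of index less than $l$ cancel. So $g\beta_{\le i}-\beta_{\le i}$ represents the character at level $r_l$, and it has valuation $-r_l$ because $\beta_l$ is generic. Part (ii) follows, since ${}^g(\theta\xi_{\le i}^{-1})$ has depth $r_{i+1}$ and is represented by $g(\beta-\beta_{\le i})$. Part (iii) follows from (i) and Krasner's lemma.
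\end{proof}

In particular, suppose that $E=L_t$ and that $\eta$ is a character of $E^\times$ with $d(\eta)<r_t$. Then $(E,\theta\eta)$ is admissible, and ${}^g(\theta\eta)\theta^{-1}$ has depth at least $r_t$ for $g\notin W_E$. Therefore
\begin{equation}\label{eq:distinct}
\text{the representations $\Ind_{E/F}\theta\eta$ with $d(\eta)<r_t$ are irreducible and pairwise non-isomorphic.}
\end{equation}

The next lemma attaches a twisting character to a polynomial.

\begin{lem}\label{lem:test}
Let $P\in F[X]$ be irreducible of degree less than $\min(N,[L_t:F])$. There are a root $\alpha$ of $P$ and a character $\omega$ of $F(\alpha)^\times$ such that, on every factor of $E\otimes_FF(\alpha)$, the character $\theta\omega^{-1}$ has depth at least $r_t$ and is represented by $\beta\otimes1-1\otimes\alpha$.
\end{lem}

\begin{proof}
Choose the root $\alpha$ so that $v(\beta-\alpha)$ is maximal. Let $i\ge 1$ be the largest index with $v(\beta-\alpha)>-r_i$, and put $i=0$ if there is none. By Lemma \ref{lem:cancel}(iii) we have $L_i\subset F(\alpha)$, so $i<t$. Let $\chi$ be a character of $F(\alpha)^\times$ represented by $\alpha_0=\alpha-\beta_{\le i}$, and put $\omega=\xi_{\le i}\chi$.

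By \eqref{eq:rule} and Lemma \ref{lem:cancel}(ii), it suffices to check that $x_g=g\beta-\beta_{\le i}$ satisfies $x_g\not\sim\alpha_0$ for all $g\in W_F$. If $g\notin W_{L_i}$, then $v(x_g)\le-r_i<v(\alpha_0)$. If $g\in W_{L_i}$, then
\[
v(x_g-\alpha_0)=v(g\beta-\alpha)\le v(\beta-\alpha)\le-r_{i+1}=v(x_g).\qedhere
\]
\end{proof}

For $t\ge1$, let $D$ be the disc $\{z\in\overline F:v(z-\beta)>-r_t\}$.

\begin{lem}\label{lem:disc}
Let $K=L_{t-1}$, and let $P_K\in F[X]$ be the minimal polynomial of $\beta_K=\beta_{\le t-1}$.
\begin{enumerate}[\rm(i)]
\item There is $a\in K^\times$ such that $P_K(z)\sim a\beta_t$ for all $z\in D$.
\item For every $c\in K^\times$ there is $h\in F[X]$ with $\deg h<[K:F]$ such that $h(z)\sim c$ for all $z\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in D$ we have $z-\beta_K\sim\beta_t$. Let $\alpha$ be another conjugate of $\beta_K$, or an element of degree less than $[K:F]$. Then $v(\beta_K-\alpha)\le-r_{t-1}$ by Lemma \ref{lem:cancel}, so $z-\alpha\sim\beta_K-\alpha$. This proves (i) with $a=P_K'(\beta_K)$. It proves (ii) with the polynomial $h$ for which $h(\beta_K)=c$.
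\end{proof}

\subsection{The examples}\label{sec:examples}

\begin{prop}\label{prop:invisible}
Let $[E:F]=2N$, and let $\theta$ be a character of $E^\times$, represented by $c$, whose depth has denominator $N\ge2$. Let $\eta$ be a tame character of $E^\times$ which is trivial on $F^\times$ and on $c$. Then $\Ind_{E/F}\theta$ and $\Ind_{E/F}\theta\eta$ are $\gamma$-equivalent to level $N-1$.
\end{prop}

\begin{proof}
Let $[M:F]=m<N$, and let $\omega$ be a character of $M^\times$ represented by $\alpha$. The denominator of any element of $v(M^\times)$ divides $m$, so $v(\alpha)\ne v(c)$. By \eqref{eq:rule} and Lemma \ref{lem:gamma}(ii),
\[
\gamma(\theta\eta\omega^{-1})/\gamma(\theta\omega^{-1})=\eta(P(c))^{-1},
\]
where $P$ is the characteristic polynomial of $\alpha$ for $M/F$. According to the sign of $v(\alpha)-v(c)$, we have $P(c)\sim c^m$ or $P(c)\sim P(0)$. In both cases $\eta(P(c))=1$.
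\end{proof}

For the constructions, let $\iota$ be a square root of a non-square unit of $F$, let $\varpi_E^N=\varpi$, and put
\[
E_0=F(\varpi_E),\qquad E=E_0(\iota).
\]
Let $\sigma$ be the non-trivial automorphism of $E/E_0$. Suppose that $L\subset E$ is a $\sigma$-stable subfield and that $c\in L$ satisfies $\sigma c=-c$ and $v(c)<0$. Then $\psi_L(c\Log y)=1$ whenever $\sigma y=y$. Hence $c$ represents a character $\xi_c$ of $L^\times$ which is trivial on $(L\cap E_0)^\times$. Regarded as a character of $E^\times$, it is trivial on $E_0^\times$.

Let $\theta_0$ be the trivial character or the unramified quadratic character of $E^\times$. By Section \ref{sec:structure}, a product of $\theta_0$ with characters trivial on $E_0^\times$ induces an orthogonal representation in the first case, and a symplectic one in the second.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
If $N$ is odd, put $\beta_1=\iota\varpi_E^{-1}$. Its valuation is $-1/N$, and the residue of $\varpi\beta_1^N=\iota^N$ generates $k_E$. So $\beta_1$ is generic for $E/F$, and we take $\theta=\xi_{\beta_1}\theta_0$.

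If $N$ is even, put $\beta_1=\iota\varpi_E^{-N-1}$ and $\beta_2=\iota\varpi_E^{-2}$. Now $\beta_1^N\in F$, and $\beta_1$ is generic for the totally ramified extension $L_1=F(\beta_1)$ of degree $N$. This field contains $\varpi_E^2$, so $\beta_2$ is generic for $E/L_1$. We take $\theta=\xi_{\beta_1}\xi_{\beta_2}\theta_0$, with $\xi_{\beta_1}$ a character of $L_1^\times$.

In both cases $(E,\theta)$ is admissible with $L_t=E$, and $d(\theta)$ has denominator $N$. The group
\[
E^\times/E_0^\times\langle\iota\rangle U_E^{0+}\simeq k_E^\times/k_F^\times\langle\iota\rangle
\]
has order $(q+1)/2$. Let $\eta$ run through its characters. The representations $\Ind_{E/F}\theta\eta$ are self-dual of the parity fixed by $\theta_0$. They are irreducible and distinct by \eqref{eq:distinct}, and they are $\gamma$-equivalent to level $N-1$ by Proposition \ref{prop:invisible}.
\end{proof}

The next example is a conjugate self-dual version of the one in \cite{ALST18}, induced from a quadratic extension.

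\begin{prop}\label{prop:sharp}
Let $N\ge3$ be odd. For each parity there are two non-isomorphic irreducible self-dual representations of $W_F$ of dimension $2N$ and depth $3$ which are $\gamma$-equivalent to level $N-2$.
\end{prop}

\begin{proof}
Put $K=F(\iota)$, $\beta_1=\iota\varpi^{-3}$ and $\beta_2=\iota\varpi_E^{-N-2}$. These elements are generic for $K/F$ and $E/K$. Let $\xi=\xi_{\beta_1}$, a character of $K^\times$, and put $\vartheta=\xi_{\beta_2}\theta_0$ and $\theta=\xi\vartheta$. The quotient of $E^\times$ by $H=K^\times\langle\varpi_E\rangle U_E^{(1/N)+}$ is isomorphic to $\gr^{1/N}E$. Let $\eta$ be the character of $E^\times/H$ with $\eta(1+x)=\psi_E(\iota\varpi_E^{-1}x)$ for $v(x)>0$. It has depth $1/N$ and is trivial on $E_0^\times$. By \eqref{eq:distinct}, it remains to prove that $\Ind_{E/F}\theta$ and $\Ind_{E/F}\theta\eta$ are $\gamma$-equivalent to level $N-2$.

Let $\tau$ be an irreducible representation of $W_F$ of dimension at most $N-2$. Let $\tau_0=\Ind_{M/K}\chi^{-1}$ be an irreducible constituent of $\xi\otimes\tau|_{W_K}$. Let $\alpha$ represent $\chi$, and let $P\in K[X]$ be its characteristic polynomial. We have $v(\alpha)\ne v(\beta_2)$ and $d(\eta)<d(\vartheta)/2$. So $\tau_0$ contributes $\eta(P(\beta_2))^{-1}$ to the ratio of the two $\gamma$-factors, and it suffices to show that $P(\beta_2)\in H$.

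If $d(\chi)\ge3$, then $v(\beta_2/\alpha)>1/N$ and $P(\beta_2)\in P(0)U_E^{(1/N)+}$. If $d(\chi)<3$, then $\tau|_{W_K}$ contains $\xi^{-1}\otimes\tau_0$ and its conjugate $\xi\otimes{}^\sigma\tau_0$. These are not isomorphic, because $\xi^2$ has depth $3$. Hence $\deg P\le(N-3)/2$. The congruence $2j\equiv0,\pm1\pmod N$ has no solution with $0<|j|\le(N-3)/2$. So the valuations of any two non-zero terms of $P(\beta_2)=\sum a_j\beta_2^j$ differ by more than $1/N$, and again $P(\beta_2)\in H$.
\end{proof}

\subsection{Reduction to a single field}\label{sec:reduction}
Until the end of Section \ref{sec:tame} we make the following assumptions.
\begin{itemize}
\item The integer $N\ge3$ is odd. Thus $p\ge N+2\ge5$.
\item The representations $\phi=\Ind_{E/F}\theta$ and $\phi'=\Ind_{E'/F}\theta'$ come from admissible pairs of degree $2N$ and are $\gamma$-equivalent to level $N-1$.
\item The representation $\phi$ is self-dual. If $d(\theta)$ has denominator $N$, then $\phi'$ is also self-dual.
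\end{itemize}
The symbols $L_i,\xi_i,\beta_i,r_i$ refer to $\theta$. By Lemma \ref{lem:even}, the degree $[E:L_i]$ is odd for $i\ge1$. Consequently
\begin{equation}\label{eq:odd}
\text{if $i\ge1$ and $L_i\ne E$, then $3\le[E:L_i]\le N$ and $[L_i:F]<N$.}
\end{equation}

\begin{prop}\label{prop:reduction}
After replacing $(E',\theta')$ by a conjugate, we have $E'=E$ and $\theta'=\theta\eta$, where either $\eta$ is tame, or $E=L_t$ and $d(\eta)<r_t$. Moreover $\eta$ is trivial on $F^\times$.
\end{prop}

\begin{proof}
Choose the conjugate so that $\delta=d(\theta'\theta^{-1})$ is minimal. Let $i\ge1$ be the largest index with $r_i>\delta$, and put $i=0$ if there is none. Write $L=L_i$ and $\xi=\xi_{\le i}$. Then $\theta\xi^{-1}$ and $\theta'\xi^{-1}$ have depth at most $\delta$. So ${}^g\xi\,\xi^{-1}$ has depth at most $\delta$ for $g\in W_{E'}$, and Lemma \ref{lem:cancel}(i) gives $L\subset E'$.

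If $L=E$, then $E'=E$ and $\delta<r_t$. If $\delta=0$, then $E/L$ and $E'/L$ are unramified by admissibility, so again $E'=E$. For the first assertion it remains to exclude the case where $\delta>0$ and $k=[E:L]>1$.

In this case let $c\in E$ and $c'\in E'$ represent $\theta\xi^{-1}$ and $\theta'\xi^{-1}$ at level $\delta$. Let $G_1,G_2\in L[X]$ be their characteristic polynomials. By the minimality of $\delta$, the difference between any root of $G_1$ and any root of $G_2$ has valuation $-\delta$. We claim that
\begin{equation}\label{eq:leading}
G_1(\alpha)\sim G_2(\alpha)\qquad\text{whenever }v(\alpha)\ge-\delta\text{ and }[L(\alpha):F]<N.
\end{equation}

Put $M=L(\alpha)$, let $\chi$ be a character of $M^\times$ represented by $\alpha$, and twist by $\omega=\xi\chi$. First take an embedding $g$ of $E$ or $E'$ which is not the identity on $L$. The corresponding character is ${}^g\xi\,\xi^{-1}$ times a character of smaller depth. Its depth, and the class for $\sim$ of a representative, thus depend only on $g|_L$. For the $k$ embeddings which are the identity on $L$, the characters are represented at level $\delta$ by $z-\alpha$, where $z$ runs through the roots of $G_1$, respectively $G_2$.

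By \eqref{eq:conductor}, the sum of the depths is the same for $\phi$ and $\phi'$. The inequality $v(z-\alpha)>-\delta$ cannot hold both for a root of $G_1$ and for a root of $G_2$. Hence it holds for no root of either polynomial. Now multiply $\omega$ by a tame character $\mu$ of $M^\times$. By Lemma \ref{lem:gamma}(ii), the two $\gamma$-factors are multiplied by $\mu(CG_1(\alpha))$ and $\mu(CG_2(\alpha))$, with the same $C\in L^\times$. Since $\mu$ is arbitrary, \eqref{eq:leading} follows.

Taking $\alpha=0$, we see that all roots of $G_1G_2$ have valuation $-\delta$. Let $e$ be the order of $\delta$ modulo $v(L^\times)$. It divides $k$, and we put $f=k/e$. Choose $a\in L$ with $v(a)=e\delta$. There are monic polynomials $\overline G_1,\overline G_2\in k_L[Y]$ of degree $f$ such that, for $v(z)\ge-\delta$, the residue of $a^fG_l(z)$ is the value of $\overline G_l$ at the residue of $az^e$. Taking $z=c$ shows that $\overline G_1\ne\overline G_2$. By \eqref{eq:leading} they have the same constant term, so $f\ge2$.

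Suppose that $f\ge3$, and put $j=\lfloor(f-1)/2\rfloor$. Every element of the extension of $k_L$ of degree $j$ is the residue of $a\alpha^e$ for some $\alpha$ with $[L(\alpha):F]\le[L:F]ej<N$. By \eqref{eq:leading}, the polynomial $\overline G_1-\overline G_2$ has at least $5^j\ge f$ roots. This is a contradiction.

Suppose that $f=2$. Then $[L:F]e=N$ is odd, so $L=F$, and $\delta=d(\theta)$ has denominator $e=N$. Both representations are then self-dual. The classes of the roots of each $G_l$ are stable under negation and $e$ is odd, so $\overline G_1$ and $\overline G_2$ are even polynomials. They have the same constant term, so they are equal. This is again a contradiction.

Finally, twist by a character of $F^\times$ represented by an element $\alpha$ of very negative valuation. Lemma \ref{lem:gamma}(ii) gives $\eta(-\alpha)=\eta(\beta-\alpha)=1$. These elements $-\alpha$ generate $F^\times$.
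\end{proof}

The hypothesis of $\gamma$-equivalence now reads
\begin{equation}\label{eq:Delta}
\Delta(\omega):=\gamma(\theta\eta\omega^{-1})/\gamma(\theta\omega^{-1})=1
\end{equation}
for every character $\omega$ of $M^\times$ with $[M:F]<N$.

\subsection{Two reciprocity formulas}
In this subsection and the next we suppose that $\delta=d(\eta)$ is positive, and we derive a contradiction. By Proposition \ref{prop:reduction} we have $E=L_t$ and $\delta<r:=r_t$. Let $b\in E$ represent $\eta$.

We shall use the following estimates. Let $\Phi$ be a rational function such that $v(\Phi(z)-1)\ge\delta$ on a disc $v(z-x)>-\rho$, where $\rho>\delta$. By Cauchy's inequalities, the coefficient of $T^l$ in $\Phi(x+T)-1$ has valuation at least $\delta+l\rho$. Hence the coefficient of $T^{l-1}$ in $(\Phi'/\Phi)(x+T)$ has valuation at least $\delta+l\rho$. Writing $m_\alpha$ for the order of $\Phi$ at $\alpha\in\overline F$, we get
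\begin{equation}\label{eq:powersums}
v\Bigl(\sum_\alpha\frac{m_\alpha}{(x-\alpha)^{l}}\Bigr)\ge\delta+l\rho\qquad(l\ge1).
\end{equation}
Moreover, if $v(y)=-\delta$, then
\begin{equation}\label{eq:taylor}
v\Bigl(y\,\frac{\Phi'(x)}{\Phi(x)}\Bigr)\ge\rho\qquad\text{and}\qquad v\Bigl(\frac{\Phi(x+y)}{\Phi(x)}-1-y\,\frac{\Phi'(x)}{\Phi(x)}\Bigr)>\rho.
\end{equation}

\begin{prop}\label{prop:recI}
Suppose that $r-\delta>r/p$. Let $\Phi\in F(X)$ be a rational function whose zeros and poles have degree less than $N$ over $F$, and suppose that $v(\Phi(z)-1)\ge\delta$ for all $z\in D$. Then $\eta(\Phi(\beta))=1$.
\end{prop}

\begin{proof}
Write $\Phi=a\prod P^{m_P}$, with $a\in F^\times$ and $P$ monic irreducible. For each $P$ take $\alpha$ and $\omega$ as in Lemma \ref{lem:test}. Put $A=E\otimes_FF(\alpha)$ and $c=\beta\otimes1-1\otimes\alpha$. On a factor of $A$ where $\theta\omega^{-1}$ has depth $\rho\ge r$, we have $v(b/c)=\rho-\delta>\rho/p$. Hence
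\[
(\theta\omega^{-1})(1+b/c)=\psi_A\bigl(c\Log(1+b/c)\bigr).
\]
Lemma \ref{lem:gamma}(i) and \eqref{eq:Delta} now give
\[
1=\eta(P(\beta+b))^{-1}\,\psi_E\Bigl(\sum_{j=2}^{p-1}\frac{(-b)^j}{j}\sum_{P(\alpha)=0}\frac1{(\beta-\alpha)^{j-1}}\Bigr).
\]
Raise this to the power $m_P$ and multiply over $P$. By \eqref{eq:powersums}, the resulting term of index $j$ has valuation at least $(j-1)(r-\delta)>0$, so $\psi_E$ is trivial on it. Since $\eta(a)=1$, we obtain $\eta(\Phi(\beta+b))=1$. By \eqref{eq:taylor} this equals $\eta(\Phi(\beta))$.
\end{proof}

The second formula needs no condition on $r-\delta$, but it asks more of $\Phi$. Fix $i<t$ and put $L=L_i$. Let $g_1,\dots,g_{2N}$ be the $F$-embeddings of $E$, and put
\[
x_j=g_j\beta-\beta_{\le i},\qquad b_j=g_jb.
\]
By Lemma \ref{lem:cancel}, we have $v(x_j)=-r_{i+1}$ if $g_j$ is the identity on $L$, and $v(x_j)<-r_{i+1}$ otherwise. Also $v(x_j-x_l)\le-r$ for $j\ne l$.

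\begin{prop}\label{prop:recII}
Let $\Phi\in L(X)$ be a rational function whose zeros and poles $\alpha$ satisfy $[L(\alpha):F]<N$. Suppose that $v(\Phi(z)-1)\ge\delta$ whenever $z\sim x_j$ for some $j$. Suppose also that $v(\Phi(x_j)-1)>\delta$ whenever $g_j$ is not the identity on $L$. Then $\eta(\Phi(\beta-\beta_{\le i}))=1$.
\end{prop}

\begin{proof}
Put $B=E\otimes_FL$, $x=\beta\otimes1-1\otimes\beta_{\le i}$, and $\vartheta=\theta\xi_{\le i}^{-1}$, a character of $B^\times$. By Lemma \ref{lem:cancel}(ii), the element $x$ represents $\vartheta$ on every factor of $B$. Write $\eta_B=\eta\circ\Nm_{B/E}$ and
\[
R(X)=\prod_{j=1}^{2N}\frac{X-x_j-b_j}{X-x_j}\in L(X).
\]

Let $\alpha$ be a zero or pole of $\Phi$, with minimal polynomial $P$ over $L$, and put $M=L(\alpha)$. Let $\chi$ be a character of $M^\times$ represented by $\alpha$, with $\chi=1$ if $v(\alpha)\ge0$. No conjugate of $\alpha$ is equivalent under $\sim$ to any $x_j$. So by \eqref{eq:rule}, on every factor of $A=B\otimes_LM=E\otimes_FM$, the character $\vartheta\chi^{-1}$ is represented by $c=x-\alpha$ and has depth at least $\max(r,d(\chi))$. Note that $\Nm_{A/M}(1+b/c)=R(\alpha)$. We first show that
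\begin{equation}\label{eq:linear}
\chi(R(\alpha))=\psi_M\bigl(\alpha(R(\alpha)-1)\bigr).
\end{equation}

If $v(\alpha)\ge0$, both sides are $1$, because $R(\alpha)\sim1$. Otherwise let $\mu$ be a character of $M^\times$ with $d(\mu)\le d(\chi)/2$. Apply Lemma \ref{lem:gamma}(ii) to the numerator and the denominator of $\Delta(\xi_{\le i}\chi\mu)$. The quadratic terms cancel because $c+b\sim c$, and we get
\[
\Delta(\xi_{\le i}\chi\mu)=\mu(R(\alpha))\,\Delta(\xi_{\le i}\chi).
\]
By \eqref{eq:Delta}, we have $\mu(R(\alpha))=1$ for all such $\mu$. Hence $v(R(\alpha)-1)>d(\chi)/2$, and \eqref{eq:linear} follows.

Next apply Lemma \ref{lem:gamma}(i) to the equality $\Delta(\xi_{\le i}\chi)=1$. Together with \eqref{eq:linear} it gives
\[
1=\eta_B(P(x+b))^{-1}\,\vartheta\Bigl(\frac{P(x+b)}{P(x)}\Bigr)^{-1}\psi_M\bigl(\alpha(R(\alpha)-1)\bigr)\,\psi_B(b)^{\deg P}.
\]
For $a\in L^\times$ we have $\eta_B(1\otimes a)=\eta(\Nm_{L/F}a)=1$. Taking the product over the irreducible factors of $\Phi$, with multiplicities, we therefore obtain
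\begin{equation}\label{eq:product}
\eta_B(\Phi(x+b))=\vartheta\Bigl(\frac{\Phi(x+b)}{\Phi(x)}\Bigr)^{-1}\psi_L(S),\qquad S=\sum_\alpha m_\alpha\,\alpha(R(\alpha)-1)+\deg\Phi\sum_jb_j,
\end{equation}
where $\deg\Phi=\sum_\alpha m_\alpha$.

We compute $S$ by the residue theorem, applied to $X(R(X)-1)\Phi'(X)/\Phi(X)$. The coefficient of $1/X$ in its expansion at infinity is $-\deg\Phi\sum_jb_j$. Its residue at $\alpha$ is $m_\alpha\alpha(R(\alpha)-1)$. Its residue at $x_j$ is $-u_jx_jb_j\Phi'(x_j)/\Phi(x_j)$, where
\[
u_j=\prod_{l\ne j}\Bigl(1-\frac{b_l}{x_j-x_l}\Bigr)\sim1.
\]
Hence $S=\sum_ju_jx_jb_j\Phi'(x_j)/\Phi(x_j)$. By \eqref{eq:taylor}, with $\rho=-v(x_j)$, each term has non-negative valuation. So
\[
\psi_L(S)=\psi_B\Bigl(xb\,\frac{\Phi'(x)}{\Phi(x)}\Bigr)=\vartheta\Bigl(\frac{\Phi(x+b)}{\Phi(x)}\Bigr),
\]
where the second equality again follows from \eqref{eq:taylor}. Thus \eqref{eq:product} gives $\eta_B(\Phi(x))=\eta_B(\Phi(x+b))=1$. One factor of $B$ is $E\otimes_LL=E$, and it contributes $\eta(\Phi(\beta-\beta_{\le i}))$. The other factors contribute $1$ by the last hypothesis on $\Phi$.
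\end{proof}

\subsection{The wild part of $\eta$}

\begin{prop}\label{prop:wild}
The character $\eta$ is tame.
\end{prop}

\begin{proof}
We continue to suppose that $\delta=d(\eta)>0$. Let $Z\subset\gr^\delta E$ be the kernel of $y\mapsto\eta(1+y)$. We show that $Z=\gr^\delta E$, which contradicts the definition of $\delta$. We shall use the identity
\begin{equation}\label{eq:two}
\frac{(1+w_1)(1+w_2)}{1+w_1+w_2}=1+\frac{w_1w_2}{1+w_1+w_2}.
\end{equation}
Put $K=L_{t-1}$ and $k=[E:K]$, and let $\nu$ be the valuation of a uniformizer of $K$.

\smallskip
\emph{Case 1: $t=1$.} We use Proposition \ref{prop:recII} with $i=0$. Its last hypothesis is then empty, and by Galois invariance the estimate need only be checked for $z\sim\beta$. Taking $\Phi=1+cX^j$, we see that $Z$ contains the subgroup $V$ generated by the elements $c\beta^j$ of valuation $\delta$ with $c\in F$ and $|j|<N$. We may assume that $V\ne\gr^\delta E$. By \eqref{eq:span}, $V$ is then a $k_F$-hyperplane. A complement is given by the elements $c\beta^N$ of valuation $\delta$, and also by the elements $c\beta^{-N}$ of valuation $\delta$. In particular $\delta\in\frac12\mathbb Z$. Let $e$ be the ramification index of $E/F$.

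Suppose that $e\ge N$, so that $e\in\{N,2N\}$ and $1/e<\delta$. There are $c_1\in F$ and $j_1$ with $0<|j_1|<N$ such that $v(c_1\beta^{j_1})=1/e$. Let $j=\pm N$ have the sign of $j_1$, and let $v(c\beta^j)=\delta$. Take for $\Phi$ the function \eqref{eq:two}, with $w_1=c_1X^{j_1}$ and $w_2=(c/c_1)X^{j-j_1}$. The two exponents have the same sign and have absolute value less than $N$. So the zeros and poles of $\Phi$ have degree less than $N$. Both $w_1(z)$ and $w_2(z)$ have positive valuation for $z\sim\beta$. We conclude that $c\beta^j\in Z$, as required.

Suppose that $e<N$. Choose $a\in F$ with $v(a\beta^{-e})=0$, and put $w=1-aX^{-e}$. The residue $\lambda$ of $w(\beta)$ generates $k_E\ne k_F$. Let $v(c\beta^j)=\delta$ with $|j|<N$. If $j<N-e$, we may take $\Phi=1+cX^j/w$, and we get $c\beta^j/w(\beta)\in Z$. The same conclusion follows for $N-e\le j<N$ from the identity $X^j/w=X^j+aX^{j-e}/w$. Thus $Z\supset V+\lambda^{-1}V$. The stabilizer in $k_E^\times$ of a $k_F$-hyperplane in $\gr^\delta E$ is $k_F^\times$. So $\lambda^{-1}V\ne V$, and $Z=\gr^\delta E$.

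\smallskip
In the remaining cases $t\ge2$. By \eqref{eq:odd}, $k$ is odd, $3\le k\le N$ and $[K:F]<N$. Put $l=(k-1)/2$, so that $l[K:F]<N$.

\smallskip
\emph{Case 2: $t\ge2$ and $\delta\le\nu$.} Both $r$ and $\delta$ lie in $v(E^\times)$, so $r-\delta\ge\nu/N$. Hence $(p-1)(r-\delta)>\nu\ge\delta$, that is, $r-\delta>r/p$. We may therefore apply Proposition \ref{prop:recI}. Let $c\in K$ and $|j|\le l$, with $v(c\beta_t^j)=\delta$. By Lemma \ref{lem:disc}, there is $h\in F[X]$ of degree less than $[K:F]$ such that the function
\[
w=P_K^j/h\quad(\text{if }j\ge0),\qquad w=hP_K^{j}\quad(\text{if }j<0)
\]
satisfies $w(z)\sim c\beta_t^j$ on $D$. The numerator and the denominator of $\Phi=1+w$ have degree less than $N$. So $c\beta_t^j\in Z$, and \eqref{eq:span} gives $Z=\gr^\delta E$.

\smallskip
\emph{Case 3: $t\ge2$ and $\delta>\nu$.} We apply Proposition \ref{prop:recII} to functions built from negative powers of $X$. For each function used below, $v(\Phi(z)-1)$ equals $\delta$ if $v(z)=-r_{i+1}$, and exceeds $\delta$ if $v(z)<-r_{i+1}$. So the required estimates hold.

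First take $i=t-2$ and $\Phi=1+cX^{-j}$, where $c\in L_{t-2}$, $1\le j\le[K:L_{t-2}]$ and $v(c\beta_{t-1}^{-j})=\delta$. The condition on degrees holds because $[K:F]<N$. By \eqref{eq:span} we get $\gr^\delta K\subset Z$.

Next take $i=t-1$. Let $c\in K$ and $1\le j\le k-1$, with $v(c\beta_t^{-j})=\delta$. If $j\le l$, take $\Phi=1+cX^{-j}$. If $j>l$, choose $c_1\in K$ with $0<v(c_1\beta_t^{-l})\le\nu$. Then take the function \eqref{eq:two}, with $w_1=c_1X^{-l}$ and $w_2=(c/c_1)X^{-(j-l)}$. Here $w_2(\beta_t)$ has positive valuation because $\delta>\nu$. In both cases the zeros and poles have degree at most $l$ over $K$, and we get $c\beta_t^{-j}\in Z$. By \eqref{eq:span}, $Z=\gr^\delta E$.
\end{proof}

\subsection{The tame part of $\eta$}\label{sec:tame}
We now know that $\eta$ is tame and trivial on $F^\times$. If $t\ge1$, then Lemma \ref{lem:test}, Lemma \ref{lem:gamma}(ii) and \eqref{eq:Delta} give
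\begin{equation}\label{eq:values}
\eta(P(\beta))=1\qquad\text{for all non-zero $P\in F[X]$ of degree less than $\min(N,[L_t:F])$.}
\end{equation}

\begin{prop}\label{prop:tame1}
Suppose that $E=L_t$. If the denominator of $d(\theta)$ is not $N$, then $\eta=1$.
\end{prop}

\begin{proof}
Put $K=L_{t-1}$, and let $e$ and $f$ be the ramification index and the residue degree of $E/K$. By \eqref{eq:values} and Lemma \ref{lem:disc}, the character $\eta$ is trivial on $K^\times$ and on $\beta_t$. These generate the value group of $E$. So it suffices to show that the character $\overline\eta$ of $k_E^\times$ induced by $\eta$ is trivial.

Choose $a\in K$ with $v(a\beta_t^e)=0$, and let $y$ be the residue of $a\beta_t^e$. Then $k_E=k_K(y)$. Put $j=\lfloor(f-1)/2\rfloor$. We claim that
\begin{equation}\label{eq:residue}
\overline\eta(\overline h(y))=1\qquad\text{for all non-zero }\overline h\in k_K[Y]\text{ of degree at most }j.
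\end{equation}
We may assume that $\overline h$ is monic. Let $h$ be a monic integral lift, and put $h^*(X)=h(a(X-\beta_K)^e)$. The norm $P\in F[X]$ of $h^*$ has degree at most $[K:F]ej<N$. Each root $\alpha$ of $P/h^*\in K[X]$ satisfies $v(\alpha-g\beta_K)\ge-r_t$ for some $g\notin W_K$. By Lemma \ref{lem:cancel}(i) it follows that $\beta-\alpha\sim\beta_K-\alpha$. Hence $P(\beta)\in h(a\beta_t^e)K^\times U_E^{0+}$, and \eqref{eq:residue} follows from \eqref{eq:values}.

Suppose that $f$ is odd. The values at $y$ of the polynomials of degree at most $j$ form a subspace $V$ of $k_E$ of dimension greater than $f/2$. For $z\in k_E^\times$ we thus have $V\cap zV\ne0$. So $z$ is a quotient of two elements of $V$, and $\overline\eta(z)=1$.

Suppose that $f$ is even. Then $K=F$ by Lemma \ref{lem:even}. If $f=2$, then $d(\theta)$ has denominator $e=N$, which is excluded. Since $N$ is odd, we get $f\ge6$, so $f=2j+2$ with $j\ge2$. Assume that $\overline\eta\ne1$. Then $\overline h\mapsto\overline\eta(\overline h(y))$ is a primitive Dirichlet character of $k_F[Y]$, trivial on constants, whose conductor has degree $f$. By Weil's theorem \cite[Chapters 4 and 9]{Ros02}, its $L$-function is $(1-T)\prod_{l=1}^{f-2}(1-\lambda_lT)$ with $|\lambda_l|=\sqrt q$. Compare the coefficients of $T^j$ in the logarithms of this product and of the Euler product. By \eqref{eq:residue} we obtain
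\[
q^j=-1-\sum_l\lambda_l^j<2j\,q^{j/2}.
\]
This is impossible for $q\ge5$ and $j\ge2$.
\end{proof}

\begin{prop}\label{prop:tame2}
If $t\ge1$ and $E\ne L_t$, then $\phi\simeq\phi'$.
\end{prop}

\begin{proof}
Put $L=L_t$, $k=[E:L]$ and $\xi=\xi_{\le t}$, so that $\theta=\xi\theta_0$. Since $L=F(\beta)$ has degree less than $N$, it follows from \eqref{eq:values} that $\eta$ is trivial on $L^\times$. The representations $\rho=\Ind_{E/L}\theta_0$ and $\rho'=\Ind_{E/L}\theta_0\eta$ are irreducible and have the same determinant. It suffices to prove that $\rho\simeq\rho'$. By the local converse theorem over $L$ \cite{Cha19,JL18}, we only have to show that they are $\gamma$-equivalent to level $(k-1)/2$.

Let $M/L$ have degree at most $(k-1)/2$, so that $[M:F]<N$. Let $\chi$ be a character of $M^\times$. We must show that $\gamma(\theta_0\eta\chi^{-1})=\gamma(\theta_0\chi^{-1})$ on $E\otimes_LM$. If $\chi$ has positive depth and is represented by $\alpha$, the ratio is $\eta(\Nm_{M/L}(-\alpha))^{-1}=1$.

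If $\chi$ is tame, write $E\otimes_FM=(E\otimes_LM)\times A'$. The ratio we want is the contribution of the first factor to $\Delta(\xi\chi)=1$. By Lemma \ref{lem:cancel}(i), the character $\theta(\xi\chi)^{-1}$ has positive depth on every factor of $A'$ and is represented there by $\beta\otimes1-1\otimes\beta$. So $A'$ contributes $\eta(P_L'(\beta))^{-[M:L]}$, where $P_L$ is the minimal polynomial of $\beta$ over $F$. This equals $1$, because $P_L'(\beta)\in L^\times$.
\end{proof}

\begin{prop}\label{prop:tame3}
If $t=0$, then $\phi\simeq\phi'$.
\end{prop}

\begin{proof}
Here $E/F$ is unramified of degree $n=2N$, and $\theta,\theta'$ are tame and agree on $F^\times$. It suffices to show that their restrictions to $k_E^\times$ are Galois conjugate. Let $M/F$ be unramified of degree $N-1$, and put $Q=q^{N-1}$ and $\mathbb A=k_E\otimes_{k_F}k_M$. For $a\in k_M^\times$ set
\[
\Kl_\theta(a)=\sum_{x\in\mathbb A^\times,\ \Nm_{\mathbb A/k_M}x=a}\theta(\Nm_{\mathbb A/k_E}x)^{-1}\,\psi(\Tr_{\mathbb A/k_F}x).
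\]
The Mellin transform of $\Kl_\theta$ at a tame character $\omega$ of $M^\times$ is a product of Gauss sums. It equals $\gamma(\theta\omega^{-1})$, up to a constant which does not depend on $\theta$ or $\omega$. All these Gauss sums are attached to non-trivial characters, by Section \ref{sec:pairs}. So \eqref{eq:Delta} and Parseval's identity give
\begin{equation}\label{eq:parseval}
\Kl_\theta=\Kl_{\theta'},\qquad\sum_{a\in k_M^\times}|\Kl_\theta(a)|^2=Q^n.
\end{equation}

We use the following results of Katz \cite[\S\S4.1, 7.4, 8.8, 10.4]{Kat88}, \cite[\S8.6]{Kat90}. Up to sign, $\Kl_\theta$ is the trace function of a lisse sheaf $\mathcal K_\theta$ on $\mathbb G_m$ over $k_M$. It has rank $n$, is pure of weight $n-1$, and is geometrically irreducible. It is tame at $0$, and its local monodromy there determines the Galois orbit of $\theta|_{k_E^\times}$. Since $p\nmid n$, wild inertia at $\infty$ acts through $n$ distinct characters, and the ratio of any two of them has slope $1/n$. The representation of the inertia group at $\infty$ is irreducible, and it depends on $\theta$ only through $\theta|_{k_F^\times}$.

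Suppose that the Galois orbits differ, and put $\mathcal F=\mathcal K_\theta\otimes\mathcal K_{\theta'}^\vee$. Then $H^2_c(\mathcal F)=0$. The sheaves $\mathcal K_\theta$ and $\mathcal K_{\theta'}$ have the same local monodromy at $\infty$, so $\mathcal F$ has Swan conductor $n-1$ there. Hence $H^1_c(\mathcal F)$ has dimension $n-1$. By Deligne's theorem \cite{Del80} its weights are at most $1$. It contains the line of inertia invariants at $\infty$, which has weight at most $0$. By \eqref{eq:parseval}, the sum of the traces of $\mathcal F$ over $k_M^\times$ is $Q$. The trace formula therefore gives
\[
Q\le(n-2)\sqrt Q+1.
\]
But $\sqrt Q\ge(N+2)^{(N-1)/2}\ge n-1$, so $Q-(n-2)\sqrt Q\ge\sqrt Q>1$. This is a contradiction.
\end{proof}

\subsection{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Propositions \ref{prop:reduction}, \ref{prop:wild}, \ref{prop:tame1}, \ref{prop:tame2} and \ref{prop:tame3}. Part (c) is Proposition \ref{prop:sharp}.

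For (b), let $\phi=\Ind_{E/F}\theta$ be self-dual, and suppose that $d(\theta)$ has denominator $N$. Then $L_1/F$ has ramification index $N$ and even degree. So $t=1$, $E=L_1$ and $[k_E:k_F]=2$. Put
\[
H=F^\times\langle\beta\rangle U_E^{0+}.
\]
We claim that the irreducible self-dual representations which are $\gamma$-equivalent to $\phi$ to level $N-1$ are exactly the representations
\[
\Ind_{E/F}\theta\eta,\qquad\eta\text{ a character of }E^\times/H.
\]
By Propositions \ref{prop:reduction} and \ref{prop:wild}, and by \eqref{eq:values} with $P=X$, every such representation has this form. Conversely, the representations listed are irreducible and distinct by \eqref{eq:distinct}. They are $\gamma$-equivalent to $\phi$ to level $N-1$ by Proposition \ref{prop:invisible}. It remains to check that they are self-dual, and to count them.

Let $\sigma$ be an $F$-automorphism of $E$ with $\theta\circ\sigma=\theta^{-1}$. Then $\sigma\beta\sim-\beta$, so $\sigma$ has order two by genericity. Let $E_0$ be its fixed field. Choose $a\in F$ with $v(a\beta^N)=0$, and let $y$ be the residue of $a\beta^N$. Since $N$ is odd, $\sigma y=-y$. Thus $E/E_0$ is unramified, and $E_0/F$ is totally ramified of odd degree $N$. It follows that $E_0^\times$ is generated by $F^\times$, $U_{E_0}^{0+}$ and $\beta\,\sigma\beta\sim-\beta^2$. So $E_0^\times\subset H$, and $\theta\eta$ agrees with $\theta$ on $E_0^\times$. By Section \ref{sec:structure}, the representation $\Ind_{E/F}\theta\eta$ is self-dual and has the parity of $\phi$.

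Finally, $E^\times/H\simeq k_E^\times/k_F^\times\langle y\rangle$. Since $y\notin k_F$ and $y^2\in k_F$, this group has order $(q+1)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
The reduction to $\GL_{2N}$ follows \cite{AS25}. The generic supercuspidal representations of $\mathrm{SO}_{2N+1}(F)$ correspond bijectively to the multiplicity-free sums of irreducible symplectic representations of $W_F$ of total dimension $2N$. Those of $\mathrm{Sp}_{2N}(F)$ correspond to the multiplicity-free sums of irreducible orthogonal representations of total dimension $2N+1$ and trivial determinant. These bijections preserve twisted $\gamma$-factors \cite{JS03,JS12,Art13}.

Let $\varphi$ and $\varphi'$ be two such parameters for $G$ which are $\gamma$-equivalent to level $N-1$. An irreducible self-dual $\tau$ occurs in $\varphi$ if and only if $\gamma(s,\varphi\otimes\tau,\psi)$ has a pole at $s=1$. So $\varphi$ and $\varphi'$ have the same summands of dimension less than $N$. Since $p$ is odd, an irreducible self-dual representation of $W_F$ has dimension one or has even dimension \cite{Pra99}. The remaining parts $\phi$ and $\phi'$ are therefore either zero, or irreducible of the same even dimension, and they are $\gamma$-equivalent to level $N-1$.

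If this dimension is at most $2N-2$, then $\phi\simeq\phi'$ by \cite{Cha19,JL18}. If it is $2N$, then $\varphi$ is $\phi$ or $\phi\oplus\det\phi$, and Theorem \ref{thm:main} applies. The representations in a class of Theorem \ref{thm:main}(b) have the same parity and the same determinant, so each of them gives a parameter for $G$ in the class of $\varphi$.

The denominator of the depth of an irreducible representation divides its dimension. So the depth of $\varphi$ has denominator $N$ if and only if $\phi$ has dimension $2N$ and its depth has denominator $N$. Such parameters exist for both groups by Section \ref{sec:examples}.
\end{proof}

\end{document}
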